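\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\avgR}{\overline{\overline{\mathrm{R}}}}
\newcommand{\Rab}{\mathrm{R}^{\bot}}
\newcommand{\LD}{\mathrm{LD}}
\newcommand{\DS}{\mathrm{DS}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Randomized Direct Product Theorems for Every Number of Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the randomized query complexity of computing $n$ copies of a Boolean function $f$ with success probability $\gamma^n$, up to universal constant factors, for every $n\ge1$ and every $\gamma\in(\frac12,1)$. The answer is a one-copy measure that adds the worst-case cost of an algorithm to $n$ times a moment of its cost.

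Ben-David and Blais (2025) characterized this complexity by the maximum distributional complexity of $f$, assuming $n=\Omega(\min\{2\gamma-1,1-\gamma\}^{-2})$. We show that their formula holds for all $f$ precisely when $n=\Omega(N)$, where $N=\frac1{2\gamma-1}\ln\frac1{1-\gamma}$. For $n\gg N$ we determine the complexity to within a factor $1+o(1)$, uniformly in $f$ and $\gamma$.

We also determine the complexity of their list-decoding problem, up to constant factors, over its whole range of parameters. In particular, unless the error is very small, a list that excludes all but a $2^{-\ell}$ fraction of the possible answers is as hard to produce as the answers to $\ell$ fixed copies.
\end{abstract}

\section{Introduction}

Let $f\colon X\to\{0,1\}$, with $X\subseteq\{0,1\}^m$, be a total or partial Boolean function. Its \emph{direct product} $f^n$ receives $n$ inputs from $X$ and returns the $n$ values of $f$. Can the number of queries needed for $f^n$ be read off from the behaviour of algorithms on one copy of $f$? We begin with what is known.

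Write $\R_\gamma(f)$ for the least $T$ such that some randomized algorithm makes at most $T$ queries on every run and is correct with probability at least $\gamma$ on every input. Let $\R(f)=\R_{2/3}(f)$. Throughout, $\frac12<\gamma<1$ and
\[
 \delta=2\gamma-1,\qquad \epsilon=1-\gamma,\qquad L=\ln\frac1\epsilon,\qquad
 N=\frac L\delta=\Theta\Big(\frac1\delta+\ln\frac1\epsilon\Big).
\]
Solving the copies separately gives $\R_{\gamma^n}(f^n)\le n\R_\gamma(f)$. Drucker~\cite{Dru12} proved that this is tight up to a constant factor when $\delta$ and $\epsilon$ are constants. Blais and Brody~\cite{BB19} proved the analogous statement for \emph{expected} cost when $n\epsilon$ is below a small constant.

Ben-David and Blais~\cite{BB25} unified these results using the \emph{maximum distributional complexity} $\avgR_\gamma(f)$. This is the least $K$ such that every input distribution $\mu$ admits an algorithm with success probability at least $\gamma$ and expected cost at most $K$, both measured under $\mu$. They proved $\R_{\gamma^n}(f^n)=\Omega(n\avgR_\gamma(f))$ for all $n$, and
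\begin{equation}\label{eq:BB}
 \R_{\gamma^n}(f^n)=\Theta\big(n\,\avgR_\gamma(f)\big)
 \qquad\text{when } n\ge c/\min\{\delta,\epsilon\}^2
\end{equation}
for a universal constant $c$.

Two recent papers sharpen the picture for large $n$. Suruga~\cite{Sur26} studied amortized costs for a fixed $f$ and a fixed joint error. Belov, Erkhov and Osinenko~\cite{BEO26} showed that, for every budget, the best success probability for $f^n$ is within a factor $O(n^2)$ of the discounted-score bound of~\cite{BB25}. Such a factor moves $\gamma$ by about $(\log n)/n$, so this bound locates $\R_{\gamma^n}(f^n)$ when $n\min\{\delta,\epsilon\}\gg\log n$. These results leave open how $\R_{\gamma^n}(f^n)$ behaves for fewer copies, where~\eqref{eq:BB} can fail.

\subsection{A Direct Product Theorem for Every Number of Copies}

Our first theorem has no hypothesis on $n$. For an algorithm $A$, let $\cost(A)$ be its worst-case cost, and let the random variable $C$ count its queries on an input drawn from $\mu$. For $p\ge1$ put $\|C\|_p=\E[C^p]^{1/p}$. Define the \emph{mixed complexity}
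\[
 \M^{n,p}_\gamma(f)=\sup_\mu\ \min_A\ \big(\cost(A)+n\,\|C\|_p\big),
\]
where $A$ ranges over the randomized algorithms for one copy of $f$ that have success probability at least $\gamma$ under $\mu$.

\begin{theorem}[Direct Product Theorem for all $n$]\label{thm:main}
For every (possibly partial) Boolean function $f$, every $\gamma\in(\frac12,1)$ and every $n\ge1$,
\[
 \R_{\gamma^n}(f^n)=\Theta\big(\M^{n,p}_\gamma(f)\big),
 \qquad\text{where } p=\max\{1,L/n\}.
\]
\end{theorem}

All implied constants in this paper are universal. The theorem reads as follows in the three regimes.

\begin{description}
\item[Bounded error:] The right side is $\Theta(n\R(f))$, as in Drucker's theorem.
\item[Small advantage:] Here $p=1$. Up to constants, $T$ queries suffice exactly when every distribution admits a single algorithm with both worst-case cost $T$ and expected cost $T/n$.
\item[Small error:] The term $\cost(A)$ can be dropped, and the answer is $n$ times a $p$th-moment cost. This interpolates between worst-case cost at $n=1$ and expected cost at $n\ge L$.
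\end{description}

A natural simpler guess is $\R_\gamma(f)+n\avgR_\gamma(f)$. It can be too small by a factor $\Omega(n)$ in both extreme regimes (Proposition~\ref{prop:sep}). We also find the exact range of validity of~\eqref{eq:BB}.

\begin{theorem}[Optimal threshold]\label{thm:threshold}
For all $n\ge1$ and $\gamma\in(\frac12,1)$, with the supremum over non-constant $f$,
\[
 \sup_f\ \frac{\R_{\gamma^n}(f^n)}{n\,\avgR_\gamma(f)}=\Theta\Big(1+\frac Nn\Big).
\]
Hence $\R_{\gamma^n}(f^n)=\Theta(n\avgR_\gamma(f))$ holds for all $f$ if and only if $n=\Omega(N)$.
\end{theorem}

So the number of copies required in~\eqref{eq:BB} falls from $1/\delta^2$ to $1/\delta$ for small advantage, and from $1/\epsilon^2$ to $\ln(1/\epsilon)$ for small error.

\subsection{The Leading Constant}

Above the same threshold we can remove the constant factor. The maximum discounted score of~\cite{BB25} is $\DS_\alpha^\mu(f)=\max_A\E[\one_{\text{$A$ is correct}}\,e^{-\alpha C}]$. Put
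\[
 \rho_\gamma(f)=\sup_{\mu,\ \alpha>0}\ \frac1\alpha\ln\frac{\gamma}{\DS^\mu_\alpha(f)} .
\]

\begin{theorem}[Leading constant]\label{thm:sharp}
For every non-constant $f$, every $\gamma\in(\frac12,1)$ and every $n\ge N$,
\[
 n\,\rho_\gamma(f)\le\R_{\gamma^n}(f^n)\le\Big(1+O\big((N/n)^{1/4}\big)\Big)\,n\,\rho_\gamma(f).
\]
\end{theorem}

The lower bound is the discounted-score bound of~\cite{BB25}. Belov et al.~\cite{BEO26} match it after giving up a factor $O(n^2)$ in success probability. Our upper bound gives up no success probability, and it is asymptotically tight whenever $n/N\to\infty$, however $f$ and $\gamma$ vary with $n$. By Theorem~\ref{thm:threshold}, no formula proportional to $n$ can extend to $n=o(N)$. We have not optimized the exponent $\frac14$. Our results concern Boolean-valued functions; \cite{BEO26} also treats relations and gives finer asymptotics for a fixed $f$.

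\subsection{List-Decoding Direct Product Theorem}

For integers $1\le\ell\le n$, the problem $\LD^n_\ell\circ f$ asks for a list of $2^{n-\ell}$ strings that contains $f^n(x)$. Ben-David and Blais introduced it and proved $\R_{\gamma^\ell}(\LD^n_\ell\circ f)=\Omega(\ell\,\R(f))$ for $\gamma$ above a universal constant close to $1$. Beame, Kornerup and Whitmeyer~\cite{BKW26} proved a quantum analogue.

We determine this complexity for all parameters. A long list absorbs some mistakes, so each copy needs less accuracy. To quantify this, let
\[
 k=\min\{n-\ell,\ell\},\qquad h=\ln\frac{e\ell}{\max\{k,1\}},\qquad
 L^*=\begin{cases}L&\text{if }k=0,\\ \min\{L,\ h(1+L/k)\}&\text{if }k\ge1.\end{cases}
\]

\begin{theorem}[List-Decoding Direct Product Theorem]\label{thm:list}
For every (possibly partial) Boolean function $f$, all $1\le\ell\le n$ and every $\gamma\in(\frac12,1)$,
\[
 \R_{\gamma^\ell}(\LD^n_\ell\circ f)=\Theta\big(\M^{\ell,p}_{\gamma^*}(f)\big),
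 \qquad\text{where } \gamma^*=1-e^{-L^*}\text{ and } p=\max\{1,L/\ell\}.
\]
\end{theorem}

Theorem~\ref{thm:main} is the case $n=\ell$. The following consequences use only worst-case complexity.

\begin{corollary}\label{cor:list}
Let $T=\R_{\gamma^\ell}(\LD^n_\ell\circ f)$.
\begin{enumerate}
\item[(a)] For all parameters, $T=\Omega(\delta^2\ell\,\R(f))$.
\item[(b)] If $\gamma\le0.99$, then $T=\Theta(\R_{\gamma^\ell}(f^\ell))$.
\item[(c)] If $\gamma\ge\frac23$ and $n\ge2\ell$, then $T=\Theta(\ell\,\R_{1-16^{-p}}(f))$.
\end{enumerate}
\end{corollary}

The labelled threshold problem of~\cite{BB25} asks the algorithm to choose $\ell$ of the $n$ copies and solve them. It lies between $\LD^n_\ell\circ f$ and $f^\ell$ in difficulty, so part (b) determines its complexity too.

\subsection{Overview of the Proofs}

\paragraph{Lower bounds.}
Under a product distribution, the values of the copies remain independent at each leaf. We bound the probability of the list by a product of one-copy scores and pass to a single copy. That passage is the martingale argument of Drucker~\cite{Dru12} (see also~\cite{NRS99}). It gives the Tensorization Lemma of~\cite{BB25}, as observed in~\cite{BEO26}. We apply it with a cap on the depth of each copy, and to minima as well as maxima.

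For small advantage, the main step is the choice of score. H\"older's inequality with exponent $2/\delta$ credits a copy of bias $b$ with $\min\{|b|,b^2/\delta\}$. (A fixed-exponent norm inequality is used for lists in~\cite{BKW26}.) We show that this score can be boosted into true advantage with only a constant loss in worst-case and expected cost. The boosting step rebalances the distribution at each stage, as in~\cite{KM99,LS05} and the Hellinger amplification of~\cite{BB25}.

For small error we use algorithms that may abort, as in~\cite{BB19}. If every copy stays unresolved with probability $\epsilon^{1/\ell}$, then $\ell$ copies all do so with probability $\epsilon$. This explains the order $p=L/\ell$ of the moment. Moments of such orders also govern sums of independent variables~\cite{Lat97}.

\paragraph{Upper bounds.}
As in~\cite{BB25}, we solve the copies in order against their conditional marginals. As in~\cite{BB25,BEO26}, we analyze a reweighting of the successful runs. When the budget runs out, we charge only for guessing the remaining copies, which costs little if $\gamma$ is near $\frac12$. For Theorem~\ref{thm:sharp}, we hand unusually long runs to a fallback algorithm whose cost has exponential tails.

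\section{Definitions and Foundations}

We assume that $f$ is non-constant, since otherwise all the complexities in Theorems~\ref{thm:main} and~\ref{thm:list} vanish. A randomized algorithm is a distribution over decision trees. Trees need never repeat a query, so there are finitely many of them and Yao's minimax principle applies. Stopping an algorithm at $48$ times its expected cost loses at most $\frac1{48}$ in success probability. With Yao's principle and majority voting, this gives the standard bound
\begin{equation}\label{eq:bounded}
 \avgR_\gamma(f)=\Omega(\R(f))\qquad\text{for }\gamma\ge\tfrac{13}{24}.
\end{equation}

\subsection{Transcripts and Bias}

A \emph{transcript} $\tau$ is a sequence of queries to one copy together with their answers, and $|\tau|$ is its length. Its \emph{bias} under $\mu$ is
\[
 b(\tau)=\Pr[f=1\mid\tau]-\Pr[f=0\mid\tau].
\]
We ignore transcripts of probability zero. A distribution is \emph{balanced} if the empty transcript has bias $0$.

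If $|b(\tau)|<1$, the \emph{rebalanced} distribution $\nu$ at $\tau$ is the equal mixture of $\mu$ conditioned on $(\tau,f=0)$ and $\mu$ conditioned on $(\tau,f=1)$. If a further transcript $\sigma$ has bias $\beta$ under $\nu$, then
\begin{equation}\label{eq:rebalance}
 \mu(\tau\sigma,f=1)=\mu(\tau,f=1)\,\nu(\sigma)(1+\beta),\qquad
 \mu(\tau\sigma,f=0)=\mu(\tau,f=0)\,\nu(\sigma)(1-\beta).
\end{equation}

For a deterministic tree on $n$ copies, $\tau_i$ denotes the transcript of copy $i$. We write $\tau_i^r$ for its first $r$ entries, or for all of it if it is shorter. Each node restricts the copies separately. So under $\mu^n$, conditioned on reaching a node, the copies are independent and copy $i$ has law $\mu|\tau_i$.

\begin{lemma}[Product Lemma]\label{lem:product}
Let $w$ be a nonnegative function of transcripts and $r\ge0$ an integer. Every deterministic tree on $n$ copies satisfies, under $\mu^n$,
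\[
 \Big(\min_D\E[w(\tau)]\Big)^n\le\E\Big[\prod_{i=1}^nw(\tau_i^r)\Big]\le\Big(\max_D\E[w(\tau)]\Big)^n,
\]
where $D$ ranges over one-copy trees of depth at most $r$, and $\tau$ is the transcript of $D$ under $\mu$.
\end{lemma}

\subsection{Amplification}

Let $\psi_\delta(b)=\min\{|b|,b^2/\delta\}$. Note that $\psi_\delta(b)\ge|b|-\delta/4$. We call $f$ \emph{$(\alpha,d)$-efficient} if every balanced distribution admits a deterministic tree of depth at most $d$ with
\[
 \E[\psi_\delta(b)]>\alpha\,\E[C],
\]
where $b$ is the bias of the leaf reached. It is enough to find a randomized algorithm with this property, since some tree in its support then has it.

\begin{lemma}[Boosting Lemma]\label{lem:boost}
Suppose that $f$ is $(\alpha,d)$-efficient and $\delta\le\Delta\le\frac12$. Put $t=48\Delta^2/(\alpha\delta)$. Then every distribution admits an algorithm with success probability at least $\frac12+\frac\Delta4$, worst-case cost at most $d+t$, and expected cost at most $t/2$.
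\end{lemma}

For reals $1\le a\le s$, let $\Rab(a,s)$ be the least worst-case cost of an algorithm for $f$ that, on every input, aborts with probability at most $16^{-a}$ and gives a wrong answer with probability at most $16^{-s}$. This quantity is nondecreasing in both arguments, and $\Rab(1,1)=\Theta(\R(f))$.

\begin{lemma}\label{lem:abort}
Let $1\le a\le s$.
\begin{enumerate}
\item[(a)] $\Rab(ta,ts)\le\lceil8t\rceil\,\Rab(a,s)$ for all $t\ge1$.
\item[(b)] If every distribution admits an algorithm with error at most $e^{-s}$ and $\|C\|_a\le K$, then $\Rab(a,s)=O(K)$.
\item[(c)] Repeat an optimal algorithm for $\Rab(a,s)$ until it does not abort, but at most $\lceil s/a\rceil$ times, and guess if all attempts abort. On every input the error is at most $e^{-s}/2$, and the number $J$ of attempts satisfies $\Pr[J>j]\le16^{-aj}$ for integers $j\ge0$, and $\|J\|_a\le2$.
\end{enumerate}
Consequently, $\M^{\ell,a}_{1-e^{-s}}(f)=\Theta(\ell\,\Rab(a,s))$ whenever $s\le a\ell$.
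\end{lemma}

\subsection{Plans}

A \emph{run} of a one-copy algorithm records its random choices, its transcript, and whether its answer is correct. Let $P$ be the law of the run under $\mu$. A \emph{plan} for $\mu$ is an algorithm together with a distribution $Q$ on its correct runs. The \emph{loss} of the plan is the relative entropy $\KL(Q\|P)$, in nats, and its \emph{depth} is the worst-case cost of the algorithm. The distribution $Q$ is used only in the analysis.

An algorithm with success probability $s\ge\frac12$ has a \emph{conditioned plan} $Q=P(\,\cdot\mid\text{correct})$. This plan has loss $\ln(1/s)$ and satisfies $Q\le2P$.

\begin{lemma}[Composition Lemma]\label{lem:compose}
Let $d,\theta,\kappa>0$ and $\lambda\le\ln2$. Suppose that every distribution has a plan of depth at most $d$ and loss at most $\lambda$ with $\E_Q[e^{\theta C}]\le e^\kappa$. Then for every $n\ge1$ and $\pi\in(0,1]$, some algorithm for $f^n$ has worst-case cost at most
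\[
 d+\frac{n\kappa+\ln(1/\pi)}\theta
\]
and succeeds on every input with probability at least $\exp(-n\lambda-n\pi(\ln2-\lambda))$.
\end{lemma}

\begin{lemma}[Fallback Lemma]\label{lem:fallback}
There is a universal $c>0$ for which the following holds. Let $K=\avgR_\gamma(f)$. Every distribution has a plan of depth $O(NK)$ and loss at most $\ln(1/\gamma)-\delta\epsilon/2$ such that $\E_Q[e^{\theta C}-1]=O(\theta K)$ for all $0<\theta\le c\delta/K$.
\end{lemma}

Lemmas~\ref{lem:product} and~\ref{lem:compose} are proved in Section~\ref{sec:product}. Lemmas~\ref{lem:boost}, \ref{lem:abort} and~\ref{lem:fallback} are proved in Section~\ref{sec:amp}.

\section{Proof of the Direct Product Theorems}

We prove Theorem~\ref{thm:list}, which contains Theorem~\ref{thm:main}. In this section and the next two, $T=\R_{\gamma^\ell}(\LD^n_\ell\circ f)$ and $p=\max\{1,L/\ell\}$. We have $T\ge1$, because without queries a list succeeds with probability $2^{-\ell}$ under a balanced product distribution.

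There are three regimes. If $L<1$, then $L^*=L$ and $p=1$. If $L\ge1$, then $p\le L^*\le L\le p\ell$. By \eqref{eq:bounded} and Lemma~\ref{lem:abort}, what we must show is
\[
 T=\begin{cases}
 \Theta(\M^{\ell,1}_\gamma(f))&\text{if }\delta\le\frac1{12}\quad\text{(small advantage)},\\
 \Theta(\ell\,\R(f))&\text{if }\delta>\frac1{12}\text{ and }L<1\quad\text{(bounded error)},\\
 \Theta(\ell\,\Rab(p,L^*))&\text{if }L\ge1\quad\text{(small error)}.
 \end{cases}
\]

\subsection{Proof of the Lower Bounds}

The lower bounds rest on two lemmas, proved in Sections~\ref{sec:product} and~\ref{sec:small}.

\begin{lemma}[Extraction Lemma]\label{lem:extract}
The function $f$ is $\big(\frac{\ell\delta}{20T},T\big)$-efficient.
\end{lemma}

\begin{lemma}[Small-Error Lemma]\label{lem:small}
If $L\ge1$, then $T=\Omega(\ell\,\Rab(p,L^*))$.
\end{lemma}

\begin{proof}[Proof of Corollary~\ref{cor:list}(a)]
Since $T$ is nondecreasing in $\gamma$, we may assume $\delta\le\frac12$. Combine Lemma~\ref{lem:extract} with Lemma~\ref{lem:boost} for $\Delta=\frac12$. This gives $\avgR_{5/8}(f)=O(T/(\ell\delta^2))$, and \eqref{eq:bounded} finishes the proof.
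\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:list}]
For small advantage, combine Lemma~\ref{lem:extract} with Lemma~\ref{lem:boost} for $\Delta=2\delta$, so that $t=O(T/\ell)$. Every distribution then admits an algorithm with success probability $\gamma$, worst-case cost $O(T)$ and expected cost $O(T/\ell)$. Thus $\M^{\ell,1}_\gamma(f)=O(T)$. The bounded-error case is Corollary~\ref{cor:list}(a), and the small-error case is Lemma~\ref{lem:small}.
\end{proof}

\subsection{Proof of the Upper Bounds}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:list}]
Solving the first $\ell$ copies yields a valid list. For bounded error we have $\gamma<\frac23$, so this already gives $T\le\ell\,\R(f)$.

\emph{Small advantage.} Let $M=\M^{\ell,1}_\gamma(f)$. Every balanced distribution admits an algorithm with worst-case cost at most $M$, expected cost at most $M/\ell$, and $\E|b|\ge\delta$. Then $\E[\psi_\delta(b)]\ge3\delta/4$, so $f$ is $(\frac{\ell\delta}{2M},M)$-efficient. Apply Lemma~\ref{lem:boost} with $\Delta=6\delta$. For some $d=O(M)$, every distribution admits an algorithm with success probability at least $\frac{1+3\delta}2$, worst-case cost at most $d$ and expected cost at most $d/\ell$.

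Its conditioned plan has loss at most $\lambda=\ln\frac2{1+3\delta}$ and satisfies
\[
 \E_Q[e^{C/d}]\le1+2\,\E_Q[C]/d\le e^{4/\ell}.
\]
Lemma~\ref{lem:compose} with $\pi=\frac12$ now computes $f^\ell$ using at most $6d$ queries, with success probability at least
\[
 2^{-\ell}(1+3\delta)^{\ell/2}\ge2^{-\ell}(1+\delta)^\ell=\gamma^\ell .
\]

\emph{Small error.} Put $n'=\ell$ if $L^*=L$, and $n'=\ell+k$ otherwise. On each of the first $n'$ copies, repeat an optimal algorithm for $\Rab(24p,24L^*)$ until it does not abort. The resulting answers are independent, and each is wrong with probability at most $\xi=e^{-24L^*}$.

Now impose a cap of $2n'$ attempts in total. By Lemma~\ref{lem:abort}(a), the worst-case cost is $O(\ell\,\Rab(p,L^*))$. The cap matters only if at least $n'$ of the first $2n'$ attempts abort. Since $p\ell\ge\max\{L,\ell\}$, this has probability at most
\[
 4^{n'}16^{-24pn'}\le e^{-3p\ell}\le\tfrac\epsilon2e^{-\ell}.
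\]

If $L^*=L$, list all extensions of the $\ell$ answers. We have $\xi\le\frac\epsilon2$ and
$(1-\frac\epsilon2)^\ell-(1-\epsilon)^\ell\ge\frac\epsilon2(1-\epsilon)^{\ell-1}\ge\frac\epsilon2e^{-\ell}$. So the success probability is at least $\gamma^\ell$.

Otherwise $k\ge1$ and $L^*=h(1+L/k)$. Let $x=k/(10h)$, and list all strings whose first $n'$ coordinates are within Hamming distance $x$ of the answers. Since $en'/x\le20he^h\le e^{4h}$, this Hamming ball has at most $(en'/x)^x\le e^{0.4k}\le2^k$ points. Hence the list has at most $2^{n-\ell}$ strings, and we pad it to that size. With $j=\lfloor x\rfloor+1$, the probability of more than $x$ wrong answers is at most
\[
 \binom{n'}j\xi^j\le(e^{4h}\xi)^j\le e^{-20L^*x}\le e^{-2L}\le\tfrac\epsilon2 .
\]
The success probability is therefore at least $1-\epsilon\ge\gamma^\ell$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:list}(b) and (c)]
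In (b), if $L<1$ then $L^*=L$, and Theorems~\ref{thm:main} and~\ref{thm:list} give the same expression. If $1\le L\le\ln100$, both sides are $\Theta(\ell\,\R(f))$. In (c) we have $k=\ell$ and $h=1$, so $p\le L^*\le2p$. The claim follows from Lemma~\ref{lem:abort}(a) and $\Rab(p,p)\le\R_{1-16^{-p}}(f)\le\Rab(2p,2p)$.
\end{proof}

\section{Proofs of the Product, Composition and Extraction Lemmas}\label{sec:product}

\begin{proof}[Proof of Lemma~\ref{lem:product}]
For $|\tau|\le r$, let $V(\tau)$ be the largest expected final value of $w$ over all ways of continuing from $\tau$ to total length at most $r$. Stopping is allowed, so $V(\tau)\ge w(\tau)$. If $|\tau|<r$, then $V(\tau)$ is also at least the expected value of $V$ after any one further query.

Follow $\prod_iV(\tau_i^r)$ down the tree. A query to copy $i$ changes nothing if that copy has already received $r$ queries. Otherwise it changes only the $i$th factor, and its answer is distributed according to $\mu|\tau_i$. So the product is a supermartingale. It starts at $(\max_D\E[w])^n$ and ends at or above $\prod_iw(\tau_i^r)$. This proves the upper bound. Defining $V$ by a minimum reverses every inequality and proves the lower bound.
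\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compose}]
By Yao's principle it suffices to succeed against an arbitrary distribution on $X^n$. Let $t=(n\kappa+\ln(1/\pi))/\theta$, and process the copies in order. In round $i$, let $\mu_i$ be the law of copy $i$ conditioned on the earlier runs, presuming that all of them were correct. If that presumption has probability zero, an error has already occurred and we halt. If at most $t$ queries have been made, use the given plan for $\mu_i$. Otherwise output a random bit; the conditioned plan of this guess has loss $\ln2$ and cost $0$. The total cost is at most $t+d$.

Let $\mathbf P$ be the true law of the sequence of runs. Let $\mathbf Q$ be the law obtained by drawing each run from the distribution $Q$ of the plan in force. The total cost $S$ satisfies $\E_{\mathbf Q}[e^{\theta S}]\le e^{n\kappa}$, so $\mathbf Q[S>t]\le\pi$. Guessing rounds occur only if $S>t$. By the chain rule, $\KL(\mathbf Q\|\mathbf P)$ is the expected sum of the losses, so
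\[
 \KL(\mathbf Q\|\mathbf P)\le n\lambda+n\pi(\ln2-\lambda).
\]
Finally, $\mathbf Q$ is supported on sequences of correct runs. By Jensen's inequality, the success probability is at least $\E_{\mathbf Q}[\mathbf P/\mathbf Q]\ge e^{-\KL(\mathbf Q\|\mathbf P)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extract}]
Fix a balanced $\mu$ and a deterministic tree of depth at most $T$ that succeeds with probability at least $\gamma^\ell$ under $\mu^n$. Encode the values of the copies by $y\in\{\pm1\}^n$, with $+1$ for the value $1$. At a leaf with biases $b_i=b(\tau_i)$, the law of $y$ has density $\prod_i(1+b_iy_i)$ with respect to the uniform measure.

Let $q=2/\delta$. For a uniform sign $y_i$, we have $\|1+b_iy_i\|_q\le e^{|b_i|}$ and
\[
 \|1+b_iy_i\|_q\le\cosh(qb_i)^{1/q}\le e^{qb_i^2/2}=e^{b_i^2/\delta}.
\]
The list has uniform measure $2^{-\ell}$. By H\"older's inequality, the success probability at the leaf is at most
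\[
 2^{-\ell(1-1/q)}\prod_i\|1+b_iy_i\|_q\le2^{-\ell+\ell\delta/2}\prod_ie^{\psi_\delta(b_i)} .
\]
On the other hand, $\gamma^\ell=2^{-\ell}(1+\delta)^\ell\ge2^{-\ell+\ell\delta}$. Therefore
\[
 \E\prod_ie^{\psi_\delta(b_i)}\ge2^{\ell\delta/2}>e^{\ell\delta/3}.
\]
Put $\alpha=\ell\delta/(3T)$. Since $\sum_i|\tau_i|\le T$, we get $\E\prod_ie^{\psi_\delta(b_i)-\alpha|\tau_i|}>1$. Lemma~\ref{lem:product} with $r=T$ gives a one-copy tree of depth at most $T$ with $\E[e^{\psi_\delta(b)-\alpha C}]>1$.

Cut this tree at depth $\lfloor2/\alpha\rfloor$, and let $b'$ and $C'$ be the bias and cost in the cut tree. On every input,
\[
 e^{\psi_\delta(b)-\alpha C}\le1+2\psi_\delta(b')-0.3\,\alpha C'.
\]
Indeed, if $\alpha C\le2$, then $b'=b$ and $C'=C$, and we use $e^{-x}\le1-0.3x$ on $[0,2]$ and $e^x-1\le2x$ on $[0,1]$. If $\alpha C>2$, the left side is at most $1/e$ and the right side is at least $0.4$. Taking expectations gives $\E[\psi_\delta(b')]>0.15\,\alpha\,\E[C']=\frac{\ell\delta}{20T}\E[C']$.
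\end{proof}

\section{Proof of the Small-Error Lemma}\label{sec:small}

Assume $L\ge1$. For every $\mu$, some deterministic tree of depth at most $T$ fails under $\mu^n$ with probability at most $1-\gamma^\ell\le\ell\epsilon$. Given a parameter $r$, call a copy \emph{heavy} at a leaf if it has received more than $r$ queries, and \emph{light} otherwise. At most $T/(r+1)$ copies are heavy, and a light copy has $\tau_i^r=\tau_i$.

\subsection{A Bound for Lists of Any Length}

\begin{lemma}\label{lem:long}
$T=\Omega(\ell\,\Rab(p,p))$.
\end{lemma}

\begin{proof}
If $p<6$, this follows from Corollary~\ref{cor:list}(a). So assume $L=p\ell\ge6\ell$. Let $r=\lfloor2T/\ell\rfloor$ and fix a balanced $\mu$.

At any leaf, fewer than $\ell/2$ copies are heavy, and hence at most $\ell-1$. Let $I$ be the set of light copies. The projection of the list onto $I$ has size at most $2^{n-\ell}\le2^{|I|-1}$, so its complement $F$ has uniform measure at least $\frac12$. Let $g=\prod_{i\in I}(1+b_iy_i)$ be the density of the values of the light copies. If all these biases satisfy $|b_i|<1$, Cauchy--Schwarz under the uniform measure gives
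\[
 \tfrac14\le\E[\one_F\,g]\ \E[1/g]=\E[\one_F\,g]\prod_{i\in I}\frac1{1-b_i^2}.
\]
So the leaf fails with probability at least $\frac14\prod_{i=1}^n(1-b(\tau_i^r)^2)$. This bound is trivial if a light copy has $|b_i|=1$. By Jensen's inequality and $L\ge6\ell$,
\[
 \E\prod_i\sqrt{1-b(\tau_i^r)^2}\le2\sqrt{\ell\epsilon}<e^{-L/4}.
\]
Put $\alpha=L/(4T)$ and use the lower bound of Lemma~\ref{lem:product} with $w(\tau)=\sqrt{1-b(\tau)^2}\,e^{\alpha|\tau|}$. It shows that every balanced distribution admits a tree of depth at most $r$ with
\begin{equation}\label{eq:hel}
 \E\big[\sqrt{1-b^2}\,e^{\alpha C}\big]<1 .
\end{equation}
Such a tree makes at least one query.

Now let $\mu$ be arbitrary, and set $Z(\tau)=2\sqrt{\mu(\tau,f=0)\,\mu(\tau,f=1)}$. Build a tree in stages, counting repeated queries in the length. While $Z(\tau)>0$ and $|\tau|<2T/\ell$, run the tree from~\eqref{eq:hel} for the rebalanced distribution $\nu$ at $\tau$. By~\eqref{eq:rebalance}, $Z(\tau\sigma)=Z(\tau)\,\nu(\sigma)\sqrt{1-\beta^2}$. So the sum of $Z(\tau)e^{\alpha|\tau|}$ over the current leaves never increases, and it starts at or below $1$.

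At the end, every leaf with $Z>0$ has length at least $2T/\ell$. Answering with the likelier value therefore has error at most
\[
 \sum_\tau Z(\tau)\le e^{-2\alpha T/\ell}=e^{-p/2}\le16^{-p/6}.
\]
The depth is at most $4T/\ell$. Yao's principle gives $\Rab(p/6,p/6)\le4T/\ell$, and Lemma~\ref{lem:abort}(a) completes the proof.
\end{proof}

\subsection{Short Lists}

We use a standard combination of dimension counting and the Schwartz--Zippel argument.

\begin{lemma}\label{lem:poly}
Let $y_1,\dots,y_u$ be independent bits, each taking both values with probability at least $\zeta$. If $S\subseteq\{0,1\}^u$ has fewer than $\sum_{i\le j}\binom ui$ elements, then $\Pr[y\notin S]\ge\zeta^j$.
\end{lemma}

\begin{proof}
Some nonzero real multilinear polynomial of degree at most $j$ vanishes on $S$. Choose a monomial of largest degree in it, and condition on all the variables outside that monomial. The restricted polynomial is nonzero, so it is nonzero at some assignment of the at most $j$ remaining bits. That assignment has probability at least $\zeta^j$.
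\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
If $k\ge\ell/1000$ or $L^*<100$, then $L^*=O(p)$, and Lemmas~\ref{lem:long} and~\ref{lem:abort}(a) suffice. So assume $k<\ell/1000$ and $L^*\ge100$. Then $n=\ell+k$ and the list has size $2^k$. Put
\[
 s=L^*/100,\qquad a=\max\{1,p/100\}\le s,\qquad r=\Rab(a,s)-1 .
\]
By Lemma~\ref{lem:abort}(a), it suffices to prove $T\ge n(r+1)/128$. Suppose not. Then fewer than $n/128$ copies are heavy at every leaf.

\paragraph{The hard distribution.}
Since $r<\Rab(a,s)$, the minimax theorem gives a $\mu$ under which every tree of depth at most $r$ has
\[
 16^a\Pr[\text{abort}]+16^s\Pr[\text{wrong}]>1 .
\]
Let $\zeta=16^{-s}/2\ge32^{-s}$. Call a transcript \emph{open} if both values of $f$ have conditional probability at least $\zeta$. A tree may abort at its open leaves and give the likelier value elsewhere, and it is then wrong with probability at most $\zeta$. So every tree of depth at most $r$ ends at an open transcript with probability at least $16^{-a}/2\ge32^{-a}$.

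Consider the tree for $\mu^n$. Let $U$ count the copies for which $\tau_i^r$ is open, and let $G$ be the event $U\ge n/64$. If $a>1$, then $a=L/(100\ell)$, and Lemma~\ref{lem:product} gives
\[
 \Pr[G]\ge\Pr[U=n]\ge32^{-an}\ge e^{-0.04L}.
\]
If $a=1$, the same lemma gives $\E[2^{-U}]\le(1-\frac1{64})^n$. Markov's inequality then yields
\begin{equation}\label{eq:G}
 \Pr[\text{not }G]\le(2/e)^{n/64}\le e^{-n/210},
\end{equation}
so $\Pr[G]\ge\frac1{211}\ge e^{-6}$. Since $L\ge100$, in both cases $\Pr[G]\ge e^{-0.06L}$.

At a leaf in $G$, at least $u=\lceil n/128\rceil$ copies are light and open. Project the list onto $u$ of them. The projection has at most $2^k$ elements, and it must contain the values of these copies for the leaf to succeed. We use this in two ways.

\paragraph{The failure probability.}
If $k=0$, take $j=1$. If $k\ge1$, then $\ell/k>1000$ implies $\log_2(u/k)\ge\max\{1,h/3\}$, and we take $j=\lceil k/\log_2(u/k)\rceil$. In that case $j\le k$, so $\binom uj\ge(u/k)^j\ge2^k$. In both cases
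\[
 \sum_{i\le j}\binom ui>2^k,\qquad j\le1+\frac{3k}h,\qquad L^*j\le4L+3k,
\]
where the last inequality uses both terms in the definition of $L^*$. By Lemma~\ref{lem:poly}, each leaf in $G$ fails with probability at least $\zeta^j\ge e^{-0.04(4L+3k)}$. Thus $\ell e^{-L}\ge e^{-0.22L-0.12k}$, and so
\[
 L\le2\ln\ell+k\le2h+3k .
\]

The first of these bounds gives $L\le3\ell$, so $a=1$ and \eqref{eq:G} applies. The second gives $L^*\le6h$: if $k\le h$ then $L\le5h$, and if $k>h$ then $L/k\le5$. With $z=\min\{L,h\}$, we conclude that
\[
 z\ge L^*/6>16\qquad\text{and}\qquad\zeta\ge32^{-0.06z}\ge e^{-0.21z}.
\]

\paragraph{The success probability.}
Each leaf in $G$ succeeds with probability at most $2^k(1-\zeta)^u$. Together with~\eqref{eq:G}, this gives
\[
 e^{-2\epsilon\ell}\le\gamma^\ell\le e^{-n/210}+2^ke^{-\zeta n/128}\le2^{k+1}e^{-\zeta\ell/210}.
\]
Taking logarithms,
\[
 \zeta\le420\Big(\frac{\max\{k,1\}}\ell+\epsilon\Big)=420\big(e^{1-h}+e^{-L}\big)\le1600\,e^{-z}.
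\]
Hence $e^{0.79z}\le1600$, which contradicts $z>16$.
\end{proof}

\section{Proof of the Leading Constant Theorem}

Write $\rho=\rho_\gamma(f)$ and $\lambda=\ln(1/\gamma)$, so $\lambda\le2\epsilon$. Reading the whole input shows $\rho\le m$. Taking $\mu$ balanced and $\alpha$ large shows $\rho>0$.

\begin{lemma}\label{lem:plan}
Every distribution has a plan of depth at most $m$ and loss at most $\lambda$ with $\E_Q[C]\le\rho$. Moreover, $\avgR_\gamma(f)=O(\rho)$.
\end{lemma}

\begin{proof}
Fix $\mu$ and $\alpha\ge0$. Take a tree attaining $\DS^\mu_\alpha(f)$, and let $Q$ be proportional to $P\cdot\one_{\rm correct}\,e^{-\alpha C}$. Then
\begin{equation}\label{eq:gibbs}
 \KL(Q\|P)+\alpha\,\E_Q[C]=-\ln\DS^\mu_\alpha(f)\le\lambda+\alpha\rho .
\end{equation}
The pairs $(\KL(Q\|P),\E_Q[C])$ of finite-loss plans based on deterministic trees form a compact set. Every point of its convex hull is realized by a plan, by mixing with the same weights in $P$ and in $Q$.

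If the hull missed the quadrant $(-\infty,\lambda]\times(-\infty,\rho]$, there would be $u,v\ge0$ with $u\,\KL(Q\|P)+v\,\E_Q[C]>u\lambda+v\rho$ on the whole hull. A plan making no queries rules out $u=0$, and \eqref{eq:gibbs} with $\alpha=v/u$ rules out $u>0$. This proves the first claim.

These plans satisfy $\E_Q[e^{C/m}]\le e^{2\rho/m}$. Lemma~\ref{lem:compose} with $\pi=1/n$ computes $f^n$ with success probability at least $\gamma^n/2$ using at most $2n\rho+m(1+\ln n)$ queries. Fix $\gamma'\in(\frac12,\gamma)$ and let $n\to\infty$. The lower bound of Theorem~\ref{thm:main} gives $\avgR_{\gamma'}(f)=O(\rho)$. Mixing in an algorithm that reads everything shows $\avgR_\gamma(f)\le\avgR_{\gamma'}(f)+m\frac{\gamma-\gamma'}{1-\gamma'}$. Now let $\gamma'\to\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For the lower bound, apply Lemma~\ref{lem:product} with $r=m$ and $w(\tau)=\frac{1+|b(\tau)|}2e^{-\alpha|\tau|}$. If $t$ queries achieve success probability $\gamma^n$, then $\gamma^ne^{-\alpha t}\le\DS^\mu_\alpha(f)^n$ for all $\mu$ and $\alpha$. Hence $t\ge n\rho$.

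For the upper bound, let $\eta=\eta_0(N/n)^{1/4}$ for a small universal constant $\eta_0$. Put $d=8\rho/(\eta\delta)$ and $\theta=\eta/d$. Since $\avgR_\gamma(f)=O(\rho)$, this $\theta$ is in the range of Lemma~\ref{lem:fallback} when $\eta_0$ is small enough.

Given $\mu$, form the following plan. With probability $\eta$, use the fallback plan of Lemma~\ref{lem:fallback} for $\mu$. Otherwise follow the plan of Lemma~\ref{lem:plan} for up to $\lfloor d\rfloor$ queries. If it has not stopped by then, continue from the current transcript $\tau$ with the fallback plan for $\mu|\tau$. The distribution $Q$ follows the respective plans in each part. The depth is at most $d+O(N\rho)$.

Cutting runs short cannot increase relative entropy, and a run is cut with $Q$-probability at most $\rho/d=\eta\delta/8$. By the chain rule, the loss is at most
\[
 (1-\eta)\Big(\lambda+\frac{\eta\delta}8\lambda\Big)+\eta\Big(\lambda-\frac{\delta\epsilon}2\Big)
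 \le\lambda-\frac{\eta\delta\epsilon}4=:\lambda' .
\]

Write the cost as $C=C_1+C_2$, where $C_2$ is the part spent in a fallback plan. Since $\theta C_1\le\eta\le1$,
\[
 e^{\theta C}\le1+(1+\eta)\theta C_1+e\,(e^{\theta C_2}-1).
\]
We have $\E_Q[C_1]\le\rho$, and a fallback plan is used with $Q$-probability at most $2\eta$. Therefore $\E_Q[e^{\theta C}]\le e^\kappa$ with $\kappa=(1+O(\eta))\theta\rho$.

Apply Lemma~\ref{lem:compose} with $\pi=\eta\epsilon/8$. Because $\ln2-\lambda'\le2\delta$, we have $\lambda'+\pi(\ln2-\lambda')\le\lambda$, so the success probability is at least $\gamma^n$. Since $\ln(1/\pi)=O(L/\eta)$, the cost is at most
\[
 d+O(N\rho)+(1+O(\eta))n\rho+O\Big(\frac L\eta\cdot\frac\rho{\eta^2\delta}\Big)
 =(1+O(\eta))n\rho+O\Big(\frac{N\rho}{\eta^3}\Big).
\]
By the choice of $\eta$, this is $(1+O(\eta))n\rho$.
\end{proof}

\section{Proofs of the Amplification Lemmas}\label{sec:amp}

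\subsection{Boosting a Small Advantage}

\begin{proof}[Proof of Lemma~\ref{lem:boost}]
Put $\alpha'=\alpha\delta/\Delta$, so that $t=48\Delta/\alpha'$. Since $\psi_\Delta\ge(\delta/\Delta)\psi_\delta$, the trees given by efficiency satisfy $\E[\psi_\Delta(b)]>\alpha'\E[C]$. Each makes at least one query.

Fix $\mu$ and proceed in stages, counting repeated queries in the cost. While the current transcript $\tau$ has bias $|b|<\Delta$ and length less than $t$, run the tree for the rebalanced distribution $\nu$ at $\tau$. The process terminates with cost at most $d+t$.

Consider one stage, and a leaf with bias $\beta$ under $\nu$. By~\eqref{eq:rebalance}, its probability under $\mu|\tau$ is its probability under $\nu$ multiplied by $1+b\beta\in[\frac12,\frac32]$. The new bias under $\mu$ is $b'=(b+\beta)/(1+b\beta)$. Thus $\E[b']=b$ under $\mu|\tau$, and
\[
 |b'-b|=\frac{|\beta|(1-b^2)}{1+b\beta}\ge\frac{|\beta|}2 .
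\]

We track the Huber function $H$, defined by $H(x)=x^2/(4\Delta)$ for $|x|\le2\Delta$ and $H(x)=|x|-\Delta$ otherwise. It is convex and satisfies $0\le H(x)\le|x|$. Its second derivative equals $1/(2\Delta)$ within distance $\Delta$ of $b$. With $u=|b'-b|$, this gives
\[
 H(b')-H(b)-H'(b)(b'-b)\ge\frac1{2\Delta}\int_0^{\min\{u,\Delta\}}(u-x)\,dx
 \ge\frac{\psi_\Delta(u)}4\ge\frac{\psi_\Delta(\beta)}{16}.
\]
Take expectations under $\mu|\tau$, and let $C_0$ be the cost of the stage. Then
\[
 \E[H(b')]-H(b)\ge\frac1{32}\E_\nu[\psi_\Delta(\beta)]\ge\frac{\alpha'}{32}\E_\nu[C_0]
 \ge\frac{\alpha'}{48}\E_{\mu|\tau}[C_0]=\frac\Delta t\,\E_{\mu|\tau}[C_0].
\]

Let $v$ be the expected absolute bias at the end, and $C$ the total cost. Summing over the stages gives $v\ge(\Delta/t)\E[C]$. Every execution ends with $|b|\ge\Delta$ or $C\ge t$. Hence $1\le v/\Delta+\E[C]/t\le2v/\Delta$, that is, $v\ge\Delta/2$.

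The final algorithm runs this process with probability $\Delta/(2v)$ and answers with the likelier value. Otherwise it outputs a random bit. Its success probability is $\frac12+\frac\Delta4$, and its expected cost is at most $\frac\Delta{2v}\cdot\frac{vt}\Delta=\frac t2$.
\end{proof}

\subsection{Algorithms That Abort}

\begin{proof}[Proof of Lemma~\ref{lem:abort}]
(a) Make $u=\lceil8t\rceil$ attempts. Output a value if more than half of them return it, and abort otherwise. A wrong output has probability at most $2^u16^{-su/2}\le16^{-su/4}\le16^{-ts}$. An abort requires at least half of the attempts to miss the right value, which has probability at most $2^u(2\cdot16^{-a})^{u/2}\le16^{-au/8}\le16^{-ta}$.

(b) If $s<6$, then $K=\Omega(\R(f))$ by~\eqref{eq:bounded}, while $\Rab(a,s)\le\Rab(6,6)=O(\R(f))$. So let $s\ge6$, and abort each of the given algorithms when it would exceed $32K$ queries. By Markov's inequality, every distribution admits an algorithm of worst-case cost at most $32K$ with
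\[
 32^a\Pr[\text{abort}]+e^s\Pr[\text{wrong}]\le2 .
\]
By the minimax theorem, one algorithm achieves this on every input. (Vereshchagin~\cite{Ver98} combines two criteria in a similar way.) It aborts with probability at most $2\cdot32^{-a}\le16^{-a}$ and is wrong with probability at most $2e^{-s}\le16^{-s/6}$. So $\Rab(\max\{1,a/6\},s/6)\le32K$, and we apply (a) with $t=6$.

(c) The tail bound is immediate. The error is at most $\frac{16}{15}16^{-s}+16^{-s}\le e^{-s}/2$. Also,
\[
 \E[J^a]\le\sum_{j\ge1}(j\,16^{1-j})^a\le\Big(\sum_{j\ge1}j\,16^{1-j}\Big)^a\le2^a .
\]

For the last assertion, (b) gives $\ell\,\Rab(a,s)=O(\M^{\ell,a}_{1-e^{-s}}(f))$. If $s\le a\ell$, the algorithm in (c) makes at most $\ell$ attempts, so $\M^{\ell,a}_{1-e^{-s}}(f)\le3\ell\,\Rab(a,s)$.
\end{proof}

\subsection{The Fallback Plan}

\begin{proof}[Proof of Lemma~\ref{lem:fallback}]
It suffices to find an algorithm with success probability at least $\gamma+\delta\epsilon/2$, worst-case cost $O(NK)$, and $\E[e^{\theta C}-1]=O(\theta K)$. Its conditioned plan then has the stated properties.

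Suppose $\delta\le\frac1{12}$. For a balanced distribution, stop an optimal algorithm for $\avgR_\gamma(f)$ when it would exceed $4K/\delta$ queries. This loses at most $\delta/4$ in success probability, so $\E|b|\ge\delta/2$ and $\E[\psi_\delta(b)]\ge\delta/4$. Hence $f$ is $(\frac\delta{5K},\frac{4K}\delta)$-efficient. Lemma~\ref{lem:boost} with $\Delta=6\delta$ gives, for every distribution, success probability $\gamma+\delta$, worst-case cost $O(K/\delta)$ and expected cost $O(K)$. For small $c$ we have $\theta C\le1$, and so $e^{\theta C}-1\le2\theta C$.

Suppose $\delta>\frac1{12}$, and let $s=\max\{1,L\}$. Then $\Rab(1,s)=O(K)$, by \eqref{eq:bounded} if $L<1$ and by Lemma~\ref{lem:abort}(b) otherwise. The algorithm of Lemma~\ref{lem:abort}(c) with $a=1$ has error at most $\epsilon/2$ and worst-case cost $O(sK)=O(NK)$. For small $c$, the number $x=\theta\,\Rab(1,s)$ is at most $1$. By convexity and the tail bound on $J$,
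\[
 \E[e^{\theta C}-1]\le\E[e^{xJ}-1]\le x\,\E[e^J]=O(\theta K).\qedhere
\]
\end{proof}

\section{Relations Between the Complexity Measures}

Our examples use \emph{cells}, each encoded by two bits and holding $0$, $1$ or a blank. The following function is essentially the one used in~\cite{BB25} to separate worst-case from expected cost. The input of $g_v$ consists of $2v$ cells. At least $v$ of them are non-blank, all non-blank cells agree, and $g_v$ returns their common value. Probing cells in random order shows $\avgR_\gamma(g_v)\le4$, and reading everything shows $\R_\gamma(g_v)\le4v$.

\begin{lemma}\label{lem:cells}
If $L\ge1$ and $p=\max\{1,L/n\}$, then $\R_{\gamma^n}(g_v^n)=\Omega(n\min\{p,v\})$.
\end{lemma}

\begin{proof}
Choose $v$ non-blank cells and their common value uniformly at random. An algorithm with $t\le v/2$ queries touches only blank cells with probability at least $4^{-t}$. In that event it aborts or errs with probability at least $\frac12$. So an algorithm of this cost for $\Rab(p,L)$ must have $4^{-t}/2\le2\cdot16^{-p}$, which gives $t\ge p$. Thus $\Rab(p,L)\ge\min\{p,v/2\}$ for $g_v$, and we apply Lemma~\ref{lem:small} with $\ell=n$.
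\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $K=\avgR_\gamma(f)$. Apply Lemma~\ref{lem:compose} to the plans of Lemma~\ref{lem:fallback}, with
\[
 \theta=c\delta/K,\qquad\kappa=O(\theta K),\qquad\lambda=\ln(1/\gamma)-\delta\epsilon/2,\qquad\pi=\epsilon/4 .
\]
Since $\ln2-\lambda\le2\delta$, the success probability is at least $\gamma^n$. The cost is $O((n+N)K)$, which proves the upper bound on the ratio.

By Theorem~\ref{thm:main}, the ratio is $\Omega(1)$ for every $f$. For the parity of $m$ bits, $\avgR_\gamma\le\delta m$, because we may read everything with probability $\delta$ and guess otherwise. With fewer than $m$ queries, every copy remains unbiased under the uniform distribution, so $\R_{\gamma^n}(f^n)\ge m$. The ratio is therefore at least $1/(n\delta)$. If $L\ge1$, Lemma~\ref{lem:cells} with $v=\lceil L\rceil$ gives ratio $\Omega(L/n)$. Together these bounds give $\Omega(1+N/n)$.
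\end{proof}

Finally, the mixed complexity cannot be split into its two endpoint measures.

\begin{proposition}\label{prop:sep}
For every $n\ge2$ there is a partial function $f$ with
\[
 \R_{\gamma^n}(f^n)=\Omega(n)\cdot\big(\R_\gamma(f)+n\,\avgR_\gamma(f)\big)
\]
for $\epsilon=e^{-n^2}$, and there is another such function for $\delta=1/n^2$.
\end{proposition}

\begin{proof}
For $\epsilon=e^{-n^2}$, take $f=g_n$. Here $p=n$, so the left side is $\Omega(n^2)$ by Lemma~\ref{lem:cells}, while $\R_\gamma(f)+n\avgR_\gamma(f)=O(n)$.

For $\delta=1/n^2$, let the input consist of $n$ bits and $n^2$ cells. Exactly one cell is non-blank. It holds the parity of the $n$ bits, and this is the value of $f$. Reading one random cell shows $\R_\gamma(f)\le2$. Computing the parity with probability $\delta$ shows $\avgR_\gamma(f)\le1/n$.

Now take the uniform distribution on the domain and an algorithm with worst-case cost less than $n$. The parity bits it reads are independent of the cells, so the value of $f$ stays unbiased until it touches the non-blank cell. Each new cell it touches is that cell with probability at most $1/(n^2-n)\le2\delta$. Its success probability is thus at most $\frac12+\delta\,\E[C]$, and reaching $\gamma$ requires $\E[C]\ge\frac12$. Hence $\M^{n,1}_\gamma(f)\ge n/2$, and Theorem~\ref{thm:main} completes the proof.
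\end{proof}

\begin{thebibliography}{BKW26}

\bibitem[BB19]{BB19} E.~Blais and J.~Brody. Optimal separation and strong direct sum for randomized query complexity. CCC 2019. arXiv:1908.01020.

\bibitem[BB25]{BB25} S.~Ben-David and E.~Blais. Direct product theorems for randomized query complexity. FOCS 2025. arXiv:2512.08268.

\bibitem[BEO26]{BEO26} D.~Belov, A.~Erkhov and P.~Osinenko. How many queries can we save in a direct product? 2026. arXiv:2612.33772.

\bibitem[BKW26]{BKW26} P.~Beame, N.~Kornerup and M.~Whitmeyer. Strong selective and list-decoding direct product theorems for quantum query complexity. 2026. arXiv:2609.26678.

\bibitem[Dru12]{Dru12} A.~Drucker. Improved direct product theorems for randomized query complexity. \emph{Computational Complexity}, 2012. arXiv:1005.0644.

\bibitem[KM99]{KM99} M.~Kearns and Y.~Mansour. On the boosting ability of top-down decision tree learning algorithms. \emph{Journal of Computer and System Sciences}, 1999.

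\bibitem[Lat97]{Lat97} R.~Lata{\l}a. Estimation of moments of sums of independent real random variables. \emph{Annals of Probability}, 1997.

\bibitem[LS05]{LS05} P.~Long and R.~Servedio. Martingale boosting. COLT 2005.

\bibitem[NRS99]{NRS99} N.~Nisan, S.~Rudich and M.~Saks. Products and help bits in decision trees. \emph{SIAM Journal on Computing}, 1999.

\bibitem[Sur26]{Sur26} D.~Suruga. Zero-error expectation equals amortized query complexity. 2026. arXiv:2608.04152.

\bibitem[Ver98]{Ver98} N.~Vereshchagin. Randomized Boolean decision trees: several remarks. \emph{Theoretical Computer Science}, 1998.

\end{thebibliography}
\end{document}
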